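\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ED}{\mathcal{E}}
\newcommand{\oD}{\overline{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\lt}{^{\leftarrow}}
\newcommand{\rt}{^{\rightarrow}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\SSYT}{SSYT}

\title{A hook-content formula for skew shapes}
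\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naruse's formula counts standard Young tableaux of skew shape by a sum of hook products over \emph{excited diagrams}. Morales, Pak and Panova found a $q$-analogue for semistandard tableaux, and asked for a version with bounded entries extending Stanley's \emph{hook-content formula}. We give such a formula for all skew shapes and all bounds. Each excited diagram contributes a single product, and no term is negative.

The formula is a specialization of a multivariate identity for \emph{supertableaux}, which we prove by an explicit bijection. In particular, the Morales--Pak--Panova formula gets a direct bijective proof. The same method proves the Suzuki--Toyosawa conjecture on cylindric skew shapes, and gives a hook formula for skew Schur $Q$-functions.
\end{abstract}

\maketitle

\section{Introduction}

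\subsection{Foreword}
There are three classical hook formulas for a straight shape. The hook-content formula is the generating function of \emph{semistandard Young tableaux} (SSYT) with bounded entries. Removing the bound gives a second formula, and then letting $q\to1$ gives the hook-length formula for standard tableaux.

For skew shapes these were approached in the opposite order. Naruse~\cite{Nar} extended the third. Morales, Pak and Panova~\cite{MPP1} extended the second, and asked whether the first can be extended as well \cite[\S8, \S10.3]{MPP1}. The problem was raised again by Kirillov and Scrimshaw~\cite{KS}. In this paper we solve it.

\subsection{Hook formulas for straight and skew shapes}
For a cell $u=(i,j)$ of the Young diagram $[\la]$, let
\[
c(u)=j-i,\qquad \arm(u)=\la_i-j,\qquad \leg(u)=\la'_j-i,
\]
and let $h(u)=\arm(u)+\leg(u)+1$ be the hook length.

\begin{theorem}[Stanley \cite{St}]\label{thm:St}
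For all $M\ge1$, we have:
\[
s_\la(1,q,\ldots,q^{M-1})\,=\,\prod_{u\in[\la]}q^{\leg(u)}\,\frac{1-q^{M+c(u)}}{1-q^{h(u)}}\,.
\]
\end{theorem}

Let $D\subseteq[\la]$. An \emph{excited move} replaces $(i,j)\in D$ by $(i+1,j+1)$. It is allowed if $(i+1,j+1)\in[\la]$ and none of $(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$ is in $D$. The sets reachable from $[\mu]$ by such moves are the \emph{excited diagrams} of $\la/\mu$, see \cite{IN,Kre}. They form a set $\ED(\la/\mu)$, and we write $\oD=[\la]\setminus D$.

\begin{theorem}[Morales--Pak--Panova {\cite[Thm.~1.4]{MPP1}}]\label{thm:MPP}
We have:
\[
s_{\la/\mu}(1,q,q^2,\ldots)\,=\,\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\oD}\frac{q^{\leg(u)}}{1-q^{h(u)}}\,.
\]
\end{theorem}

The limit $q\to1$ is the \emph{Naruse hook-length formula} (NHLF) for the number of standard tableaux of shape $\la/\mu$, where $n=|\la/\mu|$:
\begin{equation}\label{eq:NHLF}
f^{\la/\mu}\,=\,n!\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\oD}\frac1{h(u)}\,.
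\end{equation}

\subsection{The hook-content formula for skew shapes}
Our contents depend on the excited diagram. Define the \emph{depth} $N_D(i,j)$ to be the number of cells of $\oD$ among $(i,j),(i-1,j-1),(i-2,j-2),\ldots$ Call a cell $(i,j)\in\oD$ \emph{vertical} if $N_D(i-1,j)=N_D(i,j)$, and \emph{horizontal} otherwise. The set $\oD$ is a union of lattice paths, and the vertical cells are those from which a path steps up (Lemma~\ref{lem:paths}). Let $V(D)$ be the set of vertical cells, and put
\[
c_D(u)\,=\,\begin{cases}\ \ \arm(u)&\text{if $u$ is horizontal,}\\ -\leg(u)-1&\text{if $u$ is vertical.}\end{cases}
\]

\begin{theorem}[Skew hook-content formula]\label{thm:main}
For all $\mu\subseteq\la$ and all $M\ge1$, we have:
\begin{equation}\label{eq:main}
s_{\la/\mu}(1,q,\ldots,q^{M-1})\,=\,\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\oD}q^{\leg(u)}\,\frac{1-q^{M+c_D(u)}}{1-q^{h(u)}}\,.
\end{equation}
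In particular, the number of SSYT of shape $\la/\mu$ with entries in $\{1,\ldots,M\}$ is
\begin{equation}\label{eq:count}
s_{\la/\mu}(1^M)\,=\,\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\oD}\frac{M+c_D(u)}{h(u)}\,.
\end{equation}
If $\leg(u)<M$ for all $u\in\oD$, then $M+c_D(u)>0$ for all $u\in\oD$. Otherwise the term of $D$ is zero in both sums.
\end{theorem}

Letting $M\to\infty$ gives Theorem~\ref{thm:MPP}, and the leading coefficient of \eqref{eq:count} is the NHLF. When $\mu=\varnothing$, the vertical cells are those below the main diagonal. On each diagonal hook the numbers $c_D(u)$ are then a rearrangement of the contents, and we recover Theorem~\ref{thm:St}.

\subsection{Hook formulas for supertableaux via bijections}
A \emph{supertableau} of shape $\la/\mu$ is a filling with nonnegative integers, weakly increasing along rows and columns, with no odd number repeated in a row and no even number repeated in a column. Let $\ST(\la/\mu)$ be the set of supertableaux. Those with only even entries are the doubles of SSYT.

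Put $w_{2k}(z,t)=z^k$ and $w_{2k+1}(z,t)=z^kt$. Take variables $z_c,t_c$ for $c\in\ZZ$, and let
\[
\wt(T)\,=\prod_{u\in[\la/\mu]}w_{T(u)}\bigl(z_{c(u)},t_{c(u)}\bigr).
\]
For $u\in[\la]$, let $\zz(u)$ be the product of $z_{c(x)}$ over the cells $x$ in the hook of $u$. Let $\tz(u)$ be $t_{c(u)}$ times the product of $z_{c(x)}$ over the cells $x$ strictly to the right of $u$. An \emph{excited array} is a pair $(D,A)$, where $D\in\ED(\la/\mu)$ and $A:\oD\to\NN$ is positive on $V(D)$. Its weight is
\[
\wt(D,A)\,=\,\prod_{u\in\oD}w_{A(u)}\bigl(\zz(u),\tz(u)\bigr).
\]

\begin{theorem}\label{thm:bij}
There is an explicit weight-preserving bijection $\Theta$ from $\ST(\la/\mu)$ to the excited arrays of $\la/\mu$. Consequently,
\begin{equation}\label{eq:multi}
\sum_{T\in\ST(\la/\mu)}\wt(T)\,=\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in V(D)}\frac{\zz(u)+\tz(u)}{1-\zz(u)}\prod_{u\in\oD\setminus V(D)}\frac{1+\tz(u)}{1-\zz(u)}\,.
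\end{equation}
\end{theorem}

Theorem~\ref{thm:main} is the case $z_c=q$, $t_c=-q^M$. The case $t_c=0$ contains Theorem~\ref{thm:MPP} and the trace formula \cite[Thm.~1.8]{MPP1}, now with a bijective proof.

\subsection{Further extensions}
The bijection is local, so it can be used on other families of diagrams. Fix $\omega=(m,-m')$ with $m,m'\ge1$. A \emph{periodic diagram} is a nonempty proper subset of $\ZZ^2$ that is invariant under translation by $\omega$ and closed under moving up or left. For periodic diagrams $\mu\subseteq\la$, the $\ZZ\omega$-orbits in $\la\setminus\mu$ form a finite poset, the \emph{cylindric skew shape} $\la/\mu$. Let $n$ be its size and $f^{\la/\mu}$ its number of linear extensions. Tableaux are $\omega$-invariant, excited moves act on whole orbits, and hooks and depths are measured in $\ZZ^2$. Sums and products over cells take one cell from each orbit. The set $\ED(\la/\mu)$ may now be infinite.

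\begin{theorem}\label{thm:cyl}
For every cylindric skew shape, formula \eqref{eq:NHLF} holds. Moreover,
\begin{equation}\label{eq:cyl}
\sum_{T\in\SSYT(\la/\mu)}q^{|T|}\,=\sum_{D\in\ED(\la/\mu)}q^{\nu(D)}\prod_{u\in\oD}\frac1{1-q^{h(u)}}\,,\qquad\text{where }\ \nu(D)=\sum_{u\in V(D)}h(u).
\end{equation}
\end{theorem}

The first statement was conjectured by Suzuki and Toyosawa \cite[Conj.~5.5]{SuT}, who proved it for bars and hooks.

For a strict partition $\la$, we draw the \emph{shifted diagram} by columns, as
\[
[\la]=\{(i,j)\,:\,1\le j\le\ell(\la),\ j\le i<j+\la_j\}.
\]
Excited moves, depths and vertical cells are defined by the same words as above, which gives the excited diagrams of type $B$. The hook lengths of type $B$ are $h(j,j)=\la_j$, $\,h(i,j)=\la_i+\la_j$ for $j<i\le\ell(\la)$, and $h(u)=\arm(u)+\leg(u)+1$ in rows $i>\ell(\la)$. Here $\arm(u)$ and $\leg(u)$ count the cells to the right of $u$ and below $u$. Put $\varepsilon_D(u)=0$ on the main diagonal. Elsewhere, put $\varepsilon_D(u)=\leg(u)+1$ if $u$ is vertical, and $\varepsilon_D(u)=h(u)-\leg(u)-1$ if not.

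\begin{theorem}\label{thm:shift}
For all strict partitions $\mu\subseteq\la$, we have:
\[
Q_{\la/\mu}(q,q^3,q^5,\ldots)\,=\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\oD}\frac{q^{\varepsilon_D(u)}+q^{-\varepsilon_D(u)}}{q^{-h(u)}-q^{h(u)}}\,.
\]
\end{theorem}

For $\mu=\varnothing$ this is Kawanaka's formula~\cite{Kaw}. It is a semistandard $q$-analogue of Naruse's type $B$ formula, as requested in \cite[\S10.7]{MPP1}.

\subsection{Comparison with other formulas}
For border strips, \cite[\S8]{MPP1} gives a formula with bounded entries in which each excited diagram contributes a further sum. Kirillov and Scrimshaw~\cite{KS} insert the ordinary contents into the NHLF, and observe that the result does not count tableaux. Multivariate forms of the NHLF are known for standard tableaux and reverse plane partitions \cite{MPP3,NO,GKMK,PP}, and \cite{NO} covers all $d$-complete posets. These do not bound the entries.

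In \cite{MPP1} the Hillman--Grassl map is shown to be a bijection between skew SSYT and excited arrays, by an argument that relies on an algebraic proof of Theorem~\ref{thm:MPP}. Morales, Panova and Park~\cite{MPaP} removed the algebraic step for border strips. Konvalinka \cite{Ko1,Ko2} gave bijective proofs of recursions equivalent to the NHLF and its shifted versions.

For straight shapes with $z_c=q$ and $t_c=t$, formula \eqref{eq:multi} is the known product formula for super Schur functions \cite[\S I.3, Ex.~3]{Mac}, proved bijectively by Krattenthaler~\cite{Kra}. See also \cite{CSV} for the substitution $t=-q^M$. Our bijection builds on Pak's piecewise linear proof of the hook-length formula~\cite{Pak} (see also \cite{Sul}), which removes one corner at a time and toggles its diagonal. We add two ingredients. A toggle may push an entry into a corner of $\mu$, which is how excited diagrams arise, and it is followed by a parity correction.

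\subsection{Paper outline}
Section~\ref{sec:not} fixes notation, and Section~\ref{sec:exc} collects properties of excited diagrams. The local step of the bijection is in Section~\ref{sec:tog}. Theorems \ref{thm:bij} and \ref{thm:main} are proved in Section~\ref{sec:proof}. Sections \ref{sec:cyl} and \ref{sec:shift} treat cylindric and shifted shapes, and Section~\ref{sec:fin} contains final remarks.

\section{Notation and definitions}\label{sec:not}

\subsection{Young diagrams}
Let $\NN=\{0,1,\ldots\}$. Cells are in matrix coordinates and are ordered componentwise. The four neighbors of $u$ are $u\up,u\dn,u\lt,u\rt$, and $\dd=(1,1)$. \emph{Diagonal} $c$ consists of the cells of content $c$. A \emph{corner} of $\la$ is a maximal cell of $[\la]$. Entries of SSYT lie in $\NN$ unless stated otherwise, and $|T|$ is their sum.

\subsection{Symmetric functions}
For a series $F=\sum_k h_k\xi^k$ with $h_0=1$, put $s_{\la/\mu}[F]=\det[h_{\la_i-\mu_j-i+j}]$. We use the following facts from \cite[\S I.5]{Mac}. If $F=\prod_k(1-x_k\xi)^{-1}$, then $s_{\la/\mu}[F]=s_{\la/\mu}(x_0,x_1,\ldots)$. In general,
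\[
s_{\la/\mu}[FG]=\sum_\nu s_{\nu/\mu}[F]\,s_{\la/\nu}[G].
\]
Finally, $s_{\la/\mu}[(1-x\xi)^{-1}]$ and $s_{\la/\mu}[1+x\xi]$ equal $x^{|\la/\mu|}$ on horizontal and vertical strips respectively, and vanish otherwise.

A supertableau is a chain of strips that are alternately horizontal and vertical. Therefore
\begin{equation}\label{eq:super}
\sum_{T\in\ST(\la/\mu)}\wt(T)\Big|_{z_c=q,\ t_c=t}\,=\ s_{\la/\mu}\Bigl[\,\prod_{k\ge0}\frac{1+tq^k\xi}{1-q^k\xi}\,\Bigr].
\end{equation}

\section{Excited diagrams}\label{sec:exc}

The lemmas in this section are essentially known \cite{IN,Kre,MPP1}. We prove them in a form that carries over to cylindric and shifted shapes.

\subsection{Removing a corner}
For $\delta:[\mu]\to\NN$, let $D_\delta=\{v+\delta(v)\dd: v\in[\mu]\}$. Call $\delta$ \emph{admissible} if it is weakly increasing and $D_\delta\subseteq[\la]$. Since the cells on each diagonal keep their order, $D_\delta$ determines $\delta$.

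\begin{lemma}\label{lem:delta}
The excited diagrams are the sets $D_\delta$ with $\delta$ admissible.
\end{lemma}

\begin{proof}
Let $\delta$ be admissible, $k=\delta(v)$ and $x=v+k\dd$. A cell $v\rt+s\dd$ of $[\mu]$ is sent to $x\rt$ exactly when its value is $k-s$. By monotonicity this forces $s=0$. Thus $x\rt\in D_\delta$ if and only if $v\rt\in[\mu]$ and $\delta(v\rt)=k$. The same holds for $x\dn$. Similarly, $x+\dd\in D_\delta$ forces $\delta(v+\dd)=k$, and hence $\delta(v\dn)=k$.

So the move at $x$ is allowed exactly when raising $\delta(v)$ by one gives an admissible function. It remains to note that a nonzero admissible $\delta$ can be lowered at a minimal cell of its support.
\end{proof}

Let $u$ be a corner of $\la$ of content $c$, and let $\la^-$ be $\la$ with $u$ removed. If $\mu$ has a corner $v$ of content $c$, let $\mu^-$ be $\mu$ with $v$ removed. Sets indexed by $\la^-/\mu^-$ are taken to be empty if there is no such $v$. Sets indexed by $\la^-/\mu$ are taken to be empty if $u\in[\mu]$.

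\begin{lemma}\label{lem:rec}
The map $D\mapsto D\setminus\{u\}$ is a bijection
\[
\ED(\la/\mu)\ \longrightarrow\ \ED(\la^-/\mu)\sqcup\ED(\la^-/\mu^-).
\]
It lands in the second set exactly when $u\in D$, and it preserves the depths of all cells of $[\la^-]$.
\end{lemma}

\begin{proof}
The diagrams avoiding $u$ are those of $\la^-/\mu$, by Lemma~\ref{lem:delta}. Suppose $u=v+\delta(v)\dd$. Then $v$ is a corner of $\mu$, since $v\rt$ or $v\dn$ would be sent outside $[\la]$. The restriction of $\delta$ to $[\mu^-]$ is admissible for $\la^-$.

Conversely, extend an admissible function on $[\mu^-]$ by $\delta(v)=k$, where $u=v+k\dd$. The cells $u\up$ and $u\lt$ are last on their diagonals, so $\delta(v\up)\le k$ and $\delta(v\lt)\le k$ whenever these are defined. Hence the extension is admissible. The claim on depths is immediate.
\end{proof}

We also need the shape of $\la/\mu$ near diagonal $c$. Put $u_k=u-(k-1)\dd$, and let $u_1,\ldots,u_r$ be the cells of $\la/\mu$ on this diagonal. If $r=0$, then $v=u$ and diagonals $c\pm1$ of $\la/\mu$ are empty. If $r\ge1$, then:
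\begin{enumerate}
\item[(C1)] Diagonal $c+1$ of $\la/\mu$ consists of $u_1\up,\ldots,u_{r-1}\up$ and possibly $u_r\up$. Diagonal $c-1$ consists of $u_1\lt,\ldots,u_{r-1}\lt$ and possibly $u_r\lt$.
\item[(C2)] The corner $v$ exists if and only if both $u_r\up$ and $u_r\lt$ are in $[\la/\mu]$, and then $v=u_{r+1}$.
\item[(C3)] For every $D$ avoiding $u$, the cell $u$ is vertical if and only if $u_r\up\in[\la/\mu]$.
\end{enumerate}
The first two statements hold because $u_k\up=u_{k+1}\rt$ and $u_k\lt=u_{k+1}\dn$. For the third, excited moves preserve contents, so $N_D(u)$, $N_D(u\up)$ and $N_D(u\lt)$ are the lengths of diagonals $c$, $c+1$ and $c-1$ of $\la/\mu$.

In particular $N_D(u\up),N_D(u\lt)\le N_D(u)$. By Lemma~\ref{lem:rec}, any cell can be made a corner without changing these three depths. Hence \emph{$N_D$ is weakly increasing along the rows and columns of $[\la]$}.

\subsection{Lattice paths}
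The \emph{successor} of $u\in\oD$ is $u\up$ if $u$ is vertical, and $u\rt$ if $u$ is horizontal and $\arm(u)>0$.

\begin{lemma}\label{lem:paths}
The successor of a cell lies in $\oD$ and has the same depth. Each cell of $\oD$ has at most one predecessor, and it has one if its leg is positive. Thus $\oD$ splits into paths with up and right steps, each going from the bottom of a column to a horizontal cell at the end of a row.
\end{lemma}

\begin{proof}
Write $N=N_D$. A cell $x\in[\la]$ is in $\oD$ if and only if $N(x)>N(x-\dd)$. Let $u\in\oD$ have depth $r$. Then $N(u-\dd)=r-1$, and $N(u\up),N(u\lt)\in\{r-1,r\}$.

If $N(u\up)=r$, then $u\up\in\oD$, because $N(u\up-\dd)\le N(u-\dd)=r-1$. If $N(u\up)=r-1$ and $u\rt\in[\la]$, then $N(u\rt)\ge r$ and $u\rt-\dd=u\up$. So $u\rt$ is in $\oD$ and has depth $r$.

Now transpose this argument. If $N(u\lt)=r$, then $u\lt$ is in $\oD$, and it is horizontal since the cell above it is $u-\dd$. If $N(u\lt)=r-1$ and $u\dn\in[\la]$, then $u\dn$ is in $\oD$ with depth $r$, so it is vertical. Finally, $u\lt$ and $u\dn$ lie on one diagonal, so they cannot both be cells of $\oD$ of depth $r$.
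\end{proof}

\begin{lemma}\label{lem:stat}
For all $D\in\ED(\la/\mu)$, we have $\sum_{u\in V(D)}h(u)=\sum_{u\in\oD}\leg(u)$.
\end{lemma}

\begin{proof}
Consider one path, going from $(i_0,j_0)$ to $(i_1,j_1)$. It has one vertical cell in each row $i_1<i\le i_0$, and one horizontal cell in each column $j_0\le j\le j_1$. Since $\la'_{j_0}=i_0$ and $\la_{i_1}=j_1$, a cell of $[\la]$ lies weakly to the right of one of these vertical cells if and only if it lies strictly below one of these horizontal cells. So the sum of $\arm(u)+1$ over the vertical cells equals the sum of $\leg(u)$ over the horizontal ones. Add the legs of the vertical cells to both sides, and sum over the paths.
\end{proof}

\begin{remark}
For $D=[\mu]$, the vertical cells are those of content $\mu_i-i$ for some $i$. A move $(i,j)\to(i+1,j+1)$ replaces the vertical cell $(i+1,j+1)$ by $(i+1,j)$. Thus $V(D)$ is the union of the \emph{broken diagonals} of \cite[\S7]{MPP1}, where Lemma~\ref{lem:stat} is proved by induction.
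\end{remark}

\begin{example}
The shape $2^31/1^2$ has three excited diagrams:
\[
\begin{array}{c|c|c}
D&V(D)&\text{values of }c_D\\ \hline
(1,1),(2,1)&(4,1),(3,2),(2,2)&-1,-1,-2,\,1,\,0\\
(1,1),(3,2)&(4,1),(3,1),(2,2)&-1,-2,-2,\,1,\,0\\
(2,2),(3,2)&(4,1),(3,1),(2,1)&-1,-2,-3,\,1,\,0
\end{array}
\]
Formula \eqref{eq:count} gives
\[
(M+1)M(M-1)(M-2)\Bigl(\frac{M-1}{18}+\frac{M-2}{72}+\frac{M-3}{180}\Bigr),
\]
which agrees with $s_{2^21}(1^M)+s_{21^3}(1^M)$.
\end{example}

\section{Toggles on supertableaux}\label{sec:tog}

\subsection{The toggle}
Let $r\ge1$, let $e_1,\ldots,e_r$ be even integers, and let $o_1,\ldots,o_r$ be odd integers. Put $p_k^+=\max\{e_k,o_k\}$ and $p_k^-=\min\{e_k,o_k\}$. Consider the integer intervals
\[
I_1=[p_1^+,\infty),\qquad I_k=[p_k^+,p_{k-1}^-)\ \ (2\le k\le r),\qquad I_{r+1}=(-\infty,p_r^-).
\]

\begin{lemma}\label{lem:tog}
There is an explicit bijection
\[
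I_1\times\cdots\times I_r\ \longrightarrow\ I_2\times\cdots\times I_{r+1},\qquad(\ga_1,\ldots,\ga_r)\mapsto(\ga'_2,\ldots,\ga'_{r+1}),
\]
which preserves the number of odd coordinates and satisfies
\begin{equation}\label{eq:tog}
\sum_{k=1}^r\lfloor\ga_k/2\rfloor+\sum_{k=2}^{r+1}\lceil\ga'_k/2\rceil\,=\,\sum_{k=1}^r\frac{e_k+o_k-1}2\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $p_{r+1}^+=p_1^+$ and $\ga_{r+1}=\ga_1$.

\emph{Step 1: reflection.} For $2\le k\le r+1$, set $\ga'_k=p_k^++p_{k-1}^--1-\ga_k$. This is a bijection between the two products, and
\begin{equation}\label{eq:sum}
\sum_k\ga_k+\sum_k\ga'_k\,=\,\sum_k(e_k+o_k-1).
\end{equation}
Say that $k$ has \emph{type} $0$ if $p_k^+$ and $p_{k-1}^-$ are both even, and \emph{type} $1$ if they are both odd. The reflection changes the parity of a coordinate exactly when its index has one of these types. Half of the $2r$ numbers $p_k^\pm$ are even, so the two types occur equally often. Match the $s$-th index of type $0$ with the $s$-th index of type $1$, for each $s$.

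\emph{Step 2: parity correction.} Let $k$ of type $0$ be matched with $l$ of type $1$. If $\ga'_k$ and $\ga'_l$ are both even, replace them by $\ga'_k+1$ and $\ga'_l-1$. If they are both odd, replace them by $\ga'_k-1$ and $\ga'_l+1$. Otherwise do nothing. The interval $I_k$ is a union of blocks $\{2a,2a+1\}$, and $I_l$ is a union of blocks $\{2a-1,2a\}$. So this is an involution of $I_k\times I_l$, and it preserves \eqref{eq:sum}.

A matched pair with different parities has one odd coordinate both before and after the two steps. A matched pair with equal parities changes parity twice. So the number of odd coordinates is preserved, and \eqref{eq:tog} is half of \eqref{eq:sum}.
\end{proof}

\subsection{Change of variables}\label{ss:var}
Write $z_p=y_p/y_{p-1}$ and $t_p=b_py_p$. Let $\sigma_c$ be the substitution that exchanges $y_{c-1}$ and $y_c$. It acts by
\begin{equation}\label{eq:sigma}
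z_c\mapsto z_c^{-1},\qquad z_{c\pm1}\mapsto z_{c\pm1}z_c,\qquad t_c\mapsto t_c/z_c,\qquad t_{c-1}\mapsto t_{c-1}z_c,
\end{equation}
and fixes the other $z_p$ and $t_p$.

The numbers $\rho_i=\la_i-i$ and $\chi_j=j-1-\la'_j$ index the steps of the boundary of $\la$, so they are all distinct. We have
\[
\zz(i,j)=y_{\rho_i}/y_{\chi_j},\qquad\tz(i,j)=b_{j-i}\,y_{\rho_i}.
\]
Removing a corner $(i,j)$ of content $c$ changes $(\rho_i,\chi_j)$ from $(c,c-1)$ to $(c-1,c)$, and changes nothing else. Therefore
\begin{equation}\label{eq:hooks}
\sigma_c\,\zz_{\la^-}(x)=\zz_\la(x),\qquad\sigma_c\,\tz_{\la^-}(x)=\tz_\la(x)\qquad\text{for all }x\in[\la^-].
\end{equation}

\subsection{Removing a corner from a supertableau}
Keep the notation of (C1)--(C3). Let $\NN_u=\{1,2,\ldots\}$ if $u$ is vertical in the sense of (C3), and $\NN_u=\NN$ otherwise.

\begin{proposition}\label{prop:step}
There is an explicit bijection
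\[
\theta_u:\ \ST(\la/\mu)\ \longrightarrow\ \bigl(\ST(\la^-/\mu)\times\NN_u\bigr)\,\sqcup\,\ST(\la^-/\mu^-).
\]
If $\theta_u(T)=(T^-,a)$, then $\wt(T)=w_a(z_c,t_c)\cdot\sigma_c\wt(T^-)$. If $\theta_u(T)=T^-$, then $\wt(T)=\sigma_c\wt(T^-)$.
\end{proposition}

\begin{proof}
If $r=0$, let $\theta_u(T)=T\in\ST(\la^-/\mu^-)$. Its weight is fixed by $\sigma_c$, since diagonals $c$ and $c\pm1$ are empty.

Let $r\ge1$. Fix the entries off diagonal $c$, which $\theta_u$ will not change. Put
\[
\alpha_k=T(u_k\lt),\qquad\beta_k=T(u_k\up),\qquad e_k=2\lceil\alpha_k/2\rceil,\qquad o_k=2\lfloor\beta_k/2\rfloor+1.
\]
If $u_r\lt$ is not in the shape, put $e_r=0$. If $u_r\up$ is not in the shape, put $o_r=-1$. By the definition of a supertableau, a number $g$ may stand
\begin{itemize}
\item to the right of $\alpha_k$ if and only if $g\ge e_k$, and above $\alpha_k$ if and only if $g<e_k$;
\item below $\beta_k$ if and only if $g\ge o_k$, and to the left of $\beta_k$ if and only if $g<o_k$.
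\end{itemize}
Hence the allowed fillings of diagonal $c$ for the three shapes are:
\[
\begin{array}{lll}
\la/\mu:&\text{cells }u_1,\ldots,u_r,&I_1\times\cdots\times I_r,\\[2pt]
\la^-/\mu:&\text{cells }u_2,\ldots,u_r,&I_2\times\cdots\times I_r,\\[2pt]
\la^-/\mu^-:&\text{cells }u_2,\ldots,u_{r+1},&I_2\times\cdots\times I_r\times(I_{r+1}\cap\NN).
\end{array}
\]
The last line is also correct when $\mu^-$ does not exist, since then $p_r^-\le0$ by (C2).

Apply Lemma~\ref{lem:tog} to $\ga_k=T(u_k)$, delete $u$, and write $\ga'_k$ in $u_k$ for $2\le k\le r$. Let $g=\ga'_{r+1}$. Let $\eta=0$ if $u$ is vertical, and $\eta=1$ otherwise.
\begin{itemize}
\item If $g\ge0$, write $g$ in the cell $v=u_{r+1}$. This gives $T^-\in\ST(\la^-/\mu^-)$.
\item If $g<0$, we have $T^-\in\ST(\la^-/\mu)$, and we record $a=-g-2\eta$.
\end{itemize}
If $\eta=0$, then $p_r^-\ge0$, and the negative elements of $I_{r+1}$ are $-1,-2,\ldots$ If $\eta=1$, then $p_r^-=-1$, and they are $-2,-3,\ldots$ In both cases $a$ runs through $\NN_u$, so $\theta_u$ is a bijection.

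It remains to compare weights. Let $S$ be the right side of \eqref{eq:tog}. By \eqref{eq:sigma}, the substitution $\sigma_c$ multiplies the weight of $\alpha_k$ by $z_c^{e_k/2}$, and that of $\beta_k$ by $z_c^{(o_k-1)/2}$. So the weight off diagonal $c$ is multiplied by $z_c^{S+\eta}$. On diagonal $c$, it turns the weight of an entry $\ga$ into
\[
w^*(\ga)=z_c^{-\lceil\ga/2\rceil}\,t_c^{\,\ga\bmod2}.
\]
Lemma~\ref{lem:tog} says that
\[
\prod_{k=1}^rw_{\ga_k}(z_c,t_c)\,=\,z_c^S\prod_{k=2}^{r+1}w^*(\ga'_k).
\]
If $g\ge0$, then $\eta=0$ and $\wt(T)=\sigma_c\wt(T^-)$. If $g<0$, then the ratio of these two weights is $z_c^{-\eta}w^*(g)=w_a(z_c,t_c)$.
\end{proof}

\begin{example}
Let $\la/\mu=3^3/1$ and $u=(3,3)$. Then
\[
\begin{matrix}\cdot&4&6\\2&6&8\\3&9&10\end{matrix}\qquad\overset{\theta_u}{\longmapsto}\qquad\begin{matrix}0&4&6\\2&8&8\\3&9&\end{matrix}
\]
Indeed, $(e_1,o_1)=(10,9)$ and $(e_2,o_2)=(2,5)$. Reflection sends $(\ga_1,\ga_2)=(10,6)$ to $(\ga_2',\ga_3')=(7,1)$, and the parity correction gives $(8,0)$. If the entry $10$ is replaced by $14$, we get $(8,-4)$ instead. Then $\mu$ is unchanged and $a=4$ is recorded.
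\end{example}

\section{Proofs of Theorems \ref{thm:bij} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
We define $\Theta$ by induction on $|\la|$, the case $\la=\varnothing$ being trivial. Let $u$ be the last cell of the last row of $\la$. Given $T$, compute $\theta_u(T)$, and let $(D,A)=\Theta(T^-)$.
\begin{itemize}
\item If a number $a$ was recorded, let $\Theta(T)$ be $(D,A)$ extended by $A(u)=a$.
\item Otherwise, let $\Theta(T)=(D\cup\{u\},A)$.
\end{itemize}
By Lemma~\ref{lem:rec} and (C3), an excited array of $\la/\mu$ is either an excited array of $\la^-/\mu$ together with an element of $\NN_u$, or an excited array of $\la^-/\mu^-$. So $\Theta$ is a bijection, by Proposition~\ref{prop:step}. It preserves weights by the same proposition and \eqref{eq:hooks}, since $\zz(u)=z_c$ and $\tz(u)=t_c$.

Formula \eqref{eq:multi} now follows from
\[
\sum_{a\ge0}w_a(z,t)=\frac{1+t}{1-z}\,,\qquad\sum_{a\ge1}w_a(z,t)=\frac{z+t}{1-z}\,.\qedhere
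\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $z_c=q$ and $t_c=t$ in \eqref{eq:multi}. Then $\zz(u)=q^{h(u)}$ and $\tz(u)=tq^{\arm(u)}$. The numerator is $1+tq^{c_D(u)}$ for a horizontal cell, and $q^{h(u)}(1+tq^{c_D(u)})$ for a vertical cell. By \eqref{eq:super} and Lemma~\ref{lem:stat},
\[
s_{\la/\mu}\Bigl[\,\prod_{k\ge0}\frac{1+tq^k\xi}{1-q^k\xi}\,\Bigr]\,=\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\oD}q^{\leg(u)}\,\frac{1+tq^{c_D(u)}}{1-q^{h(u)}}\,.
\]
At $t=-q^M$ the infinite product becomes $\prod_{k<M}(1-q^k\xi)^{-1}$. This proves \eqref{eq:main}, and \eqref{eq:count} is the limit $q\to1$.

Suppose that all cells of $\oD$ have leg less than $M$. If $u$ is vertical, then $u\up\in\oD$, so $\leg(u)+1<M$ and $M+c_D(u)>0$. For horizontal cells this inequality is clear.

Suppose instead that some cell of $\oD$ has leg at least $M$. Along its path the leg starts at $0$, grows by one at each up step, and does not grow at right steps. So the path has a vertical cell $u$ of leg $M-1$, and $M+c_D(u)=0$.
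\end{proof}

\section{Cylindric shapes}\label{sec:cyl}

\subsection{The bijection}
Row $i$ of a periodic diagram $\la$ is $\{j\le\la_i\}$, and column $j$ is $\{i\le\la'_j\}$. The numbers $\rho_i$ and $\chi_j$ together take each integer value once.

Lemmas \ref{lem:delta} and \ref{lem:rec}, properties (C1)--(C3), and the first two sentences of Lemma~\ref{lem:paths} hold with the same proofs. Here $\delta$ is periodic and supported on finitely many orbits, and corners are removed one orbit at a time.

Let $\kappa=m+m'\ge2$. We take $z_{p+\kappa}=z_p$, and let $\sigma_c$ exchange $y_{p-1}$ and $y_p$ for all $p\equiv c\pmod\kappa$. No two of these diagonals are adjacent, so we can toggle them simultaneously. The map $\theta_u$ creates no odd numbers, so it restricts to SSYT after halving all entries. Thus Proposition~\ref{prop:step} and \eqref{eq:hooks} hold for cylindric SSYT, with $\wt(T)=\prod_uz_{c(u)}^{T(u)}$. (When $\kappa=2$, diagonals $c\pm1$ are the same modulo $\omega$. Their entries serve as both $\alpha$'s and $\beta$'s, and accordingly $\sigma_cz_{c+1}=z_{c+1}z_c^2$.)

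List the orbits of $\la$ in weakly decreasing order of $m'i+mj$. Each is a corner once the earlier ones are removed. Starting from $T$, apply the maps $\theta_u$ in this order. Let $T_k$ be the tableau after $k$ steps, and let $\la^{(k)}$ be its outer shape.

\begin{lemma}\label{lem:term}
The tableau $T_k$ is empty for all large $k$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_{c_1}\cdots\sigma_{c_k}$ be the product of the substitutions used so far. By \S\ref{ss:var}, we have $\sigma y_p=y_{\pi(p)}$, where $\pi$ sends $\rho_i(\la^{(k)})$ to $\rho_i(\la)$ and $\chi_j(\la^{(k)})$ to $\chi_j(\la)$. Let $\tr_p$ be the sum of the entries of $T_k$ on diagonal $p$.

Set $y_p=q^p$. The recorded numbers contribute nonnegative powers of $q$ to $\wt(T)=q^{|T|}$. Therefore, summing over $p$ modulo $\kappa$,
\[
|T|\,\ge\,\sum_p\tr_p\cdot\bigl(\pi(p)-\pi(p-1)\bigr)\,=\,|T_k|+\sum_p\bigl(\pi(p)-p\bigr)(\tr_p-\tr_{p+1}).
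\]
If $p=\chi_j(\la^{(k)})$, then $\pi(p)\le p$. Every entry on diagonal $p$ has an entry to its right, so $\tr_p\le\tr_{p+1}$. If $p=\rho_i(\la^{(k)})$, then $\pi(p)-p=\la_i-\la_i^{(k)}\ge0$. Every entry on diagonal $p+1$ has a larger entry below it, so $\tr_p-\tr_{p+1}$ is at least the length of diagonal $p+1$. Thus every term of the last sum is nonnegative.

Suppose that the next step, at a corner $u$ of content $c$, writes a new entry in a corner of the inner shape. Then diagonal $c+1$ is nonempty by (C2), and the term $p=c$ gives $|T|\ge\arm_\la(u)$. Only finitely many orbits satisfy this inequality. Once they are passed, the tableau gains no more cells, and each of its cells is eventually deleted.
\end{proof}

By Lemma~\ref{lem:rec} and Proposition~\ref{prop:step}, the first $k$ steps give a weight-preserving bijection from the tableaux with $T_k$ empty to the excited arrays with $\oD\cap\la^{(k)}=\varnothing$. These bijections extend one another as $k$ grows. Every excited array is eventually covered, and so is every tableau, by Lemma~\ref{lem:term}. This proves \eqref{eq:cyl}.

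\subsection{Proof of the Suzuki--Toyosawa conjecture}
Multiply \eqref{eq:cyl} by $(1-q)^n$, and let $q\to1^-$. The tableaux with $n$ distinct entries have generating function
\[
f^{\la/\mu}\,q^{\binom n2}\big/(1-q)(1-q^2)\cdots(1-q^n),
\]
and the others contribute $O\bigl((1-q)^{1-n}\bigr)$. So the left side tends to $f^{\la/\mu}/n!$. On the right, the term of $D$ tends to $H(D)=\prod_{u\in\oD}1/h(u)$. By Fatou's lemma, $\sum_DH(D)<\infty$. It remains to dominate the terms. We claim that
\begin{equation}\label{eq:dom}
h(u)\le(m'+1)\bigl(\nu(D)+1\bigr)\qquad\text{for all }u\in\oD.
\end{equation}

If $\leg(u)>0$, follow predecessors from $u$. A step to the left does not decrease the leg, and a row contains finitely many cells of $\oD$. So we reach a vertical cell $x$ with $h(x)\ge\leg(x)+1\ge\leg(u)$. Hence $\leg(u)\le\nu(D)$ in all cases. Next, if $\arm(u)\ge km'$, then $u+(0,km')+k\omega=u+(km,0)$ lies in $\la$, so $\leg(u)\ge k$. Hence $\arm(u)<m'(\leg(u)+1)$, and \eqref{eq:dom} follows.

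Now let $q=e^{-\epsilon}$ with $0<\epsilon\le1$. From $x/(1-e^{-x})\le1+x$ we get
\[
\frac{1-q}{1-q^h}\,\le\,\frac{1+\epsilon h}{h}\,.
\]
With $x=\epsilon\,\nu(D)$, the term of $D$ is therefore at most
\[
e^{-x}\bigl(1+(m'+1)(x+1)\bigr)^n\,H(D)\,\le\,C\,H(D),
\]
where $C$ depends only on $m'$ and $n$. Dominated convergence gives \eqref{eq:NHLF}, and Theorem~\ref{thm:cyl} is proved. \qed

\section{Shifted shapes}\label{sec:shift}

We now prove Theorem~\ref{thm:shift}. Read the entries $0,1,2,3,\ldots$ as $1',1,2',2,\ldots$ In our orientation, the supertableaux of shifted shape $\la/\mu$ are then the transposes of the marked shifted tableaux. So by \cite[\S III.8]{Mac},
\[
Q_{\la/\mu}(x_0,x_1,\ldots)=\sum_{T\in\ST(\la/\mu)}\ \prod_ux_{\lfloor T(u)/2\rfloor}\,.
\]
Lemmas \ref{lem:delta} and \ref{lem:rec} hold with the same proofs. So do (C1)--(C3) and Proposition~\ref{prop:step} for corners of content $c<0$.

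All contents are now nonpositive. We set $y_0=b_0=1$, so that $t_0=1$, and we let $\sigma_0$ invert $y_{-1}$. Normalize the weight by
\[
W(T)=K\cdot\wt(T),\qquad K=\prod_{u\in[\la/\mu]}\bigl(z_{c(u)}/t_{c(u)}\bigr)^{1/2}=\prod_{u\in[\la/\mu]}\bigl(b_{c(u)}\,y_{c(u)-1}\bigr)^{-1/2}.
\]
Write $\mathsf C(x)=x^{1/2}+x^{-1/2}$ and $\mathsf S(x)=x^{-1/2}-x^{1/2}$.

\subsection{Corners off the main diagonal}
Let $c<0$, and let $K^-$ be the normalization for the shape of $T^-$. Only diagonals $c$ and $c+1$ affect the ratio $K/\sigma_cK^-$. By (C1)--(C3), this ratio is $1$ if no number is recorded. If a number is recorded, it is $t_c^{-1/2}$ for vertical $u$, and $(z_c/t_c)^{1/2}$ for horizontal $u$.

So $W(T)=\sigma_cW(T^-)$ in the first case. In the other two cases, $W(T)/\sigma_cW(T^-)$ depends only on the recorded number, and its sum over $\NN_u$ is, respectively,
\begin{equation}\label{eq:sh1}
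t_c^{-1/2}\,\frac{z_c+t_c}{1-z_c}=\frac{\mathsf C(z_c/t_c)}{\mathsf S(z_c)}\,,\qquad(z_c/t_c)^{1/2}\,\frac{1+t_c}{1-z_c}=\frac{\mathsf C(t_c)}{\mathsf S(z_c)}\,.
\end{equation}

\subsection{Corners on the main diagonal}
Let $c=0$. The case $r=0$ is trivial as before, so let $r\ge1$. There are no $\beta$'s, and the conditions on the diagonal are $\ga_1\ge e_1$ and $e_k\le\ga_k<e_{k-1}$. We use only the reflection
\[
\ga'_k=e_k+e_{k-1}-1-\ga_k\quad(2\le k\le r),\qquad\ga'_{r+1}=e_1+e_r-1-\ga_1.
\]
Then $g=\ga'_{r+1}$ runs through all integers less than $e_r$. If $g\ge0$, then $u_r\lt$ is in the shape, $u_{r+1}$ is a corner of $\mu$, and we write $g$ there. If $g<0$, we record it. As in Proposition~\ref{prop:step}, this is a bijection. Every coordinate changes parity, so
\[
\sum_{k=1}^r\bigl(\lfloor\ga_k/2\rfloor+\tfrac12\bigr)+\sum_{k=2}^{r+1}\bigl(\lfloor\ga'_k/2\rfloor+\tfrac12\bigr)\,=\,\sum_{k=1}^re_k.
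\]
A diagonal entry $\ga$ has normalized weight $z_0^{\lfloor\ga/2\rfloor+1/2}$. The substitution $\sigma_0$ inverts $z_0$, multiplies the normalized weight of $\alpha_k$ by $z_0^{e_k}$, and fixes all others. Hence $W(T)/\sigma_0W(T^-)$ equals $1$ if $g\ge0$, and equals $z_0^{-\lfloor g/2\rfloor-1/2}$ if $g<0$. The sum over $g<0$ is
\begin{equation}\label{eq:sh2}
2/\mathsf S(z_0).
\end{equation}

\subsection{Hook lengths}
Label column $j$ by $Y_j=y_{-\la_j}$. Label row $i$ by $X_i=1/Y_i$ if $i\le\ell(\la)$. If $i>\ell(\la)$, label it by $X_i=y_{\rho_i}$, where $\rho_i$ is the content of its last cell. Put
\[
\zz(j,j)=1/Y_j,\qquad\text{and}\qquad\zz(i,j)=X_i/Y_j,\quad\tz(i,j)=b_{j-i}X_i\quad\text{for }i>j.
\]
At a corner of content $c$, these are $z_c$ and $t_c$.

The indices $-\la_j$ and $\rho_i$ are all distinct. Removing a corner of content $c<0$ exchanges the indices $c-1$ and $c$. Removing the corner $(j,j)$ changes $X_j$ from $1/y_{-1}$ to $y_{-1}$. So \eqref{eq:hooks} holds again.

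The induction of Section~\ref{sec:proof}, with \eqref{eq:sh1} and \eqref{eq:sh2}, now writes $\sum_TW(T)$ as a sum over $D\in\ED(\la/\mu)$ of a product over $u\in\oD$. The factor of $u$ has denominator $\mathsf S(\zz(u))$. Its numerator is $2$ on the main diagonal. Elsewhere it is $\mathsf C(\zz(u)/\tz(u))$ for vertical $u$, and $\mathsf C(\tz(u))$ for horizontal $u$.

Finally, put $y_p=q^{2p}$ and $b_p=q^{-2p}$. Then
\[
W(T)=\prod_uq^{2\lfloor T(u)/2\rfloor+1},\qquad\zz(u)=q^{2h(u)},\qquad\zz(u)/\tz(u)=q^{2(\leg(u)+1)}.
\]
This is Theorem~\ref{thm:shift}. \qed

\section{Final remarks}\label{sec:fin}

\subsection{}
Theorem~\ref{thm:bij} is fully bijective, but the step from there to Theorem~\ref{thm:main} uses the cancellation at $t=-q^M$. The terms of \eqref{eq:count} need not be integers, so they do not split the tableaux into classes. After multiplication by $\prod_{u\in[\la]}h(u)$ they become nonnegative integers. One can therefore ask for a sign-free bijection for \eqref{eq:count} in the style of Novelli, Pak and Stoyanovskii~\cite{NPS}. We do not have one.

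\subsection{}
We do not claim that $\Theta$ agrees with the Hillman--Grassl map on SSYT. However, the only algebraic input in the proof of \cite[Thm.~7.7]{MPP1} is Theorem~\ref{thm:MPP}. Since $\Theta$ proves the latter, that description of the Hillman--Grassl image of $\SSYT(\la/\mu)$ now has a combinatorial proof for every skew shape.

\subsection{}
Theorems \ref{thm:cyl} and \ref{thm:shift} concern unbounded entries. We make no claim about bounded entries for cylindric or shifted shapes.

\end{document}
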